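\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thrm}[defn]{Theorem}
\newtheorem{mainthrm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Bs}{\mathcal{B}}

\title{Threshold functions and the Las Vergnas cube conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Las Vergnas that the matroid of the $n$-dimensional cube has only one reorientation class. The number of classes is $2^{2^{(1+o(1))n^2}}$. We also construct this many non-isomorphic orientable cubes, where da Silva conjectured that there is only one. Both results follow from a count of the threshold functions which can be mutated without changing the matroid. We then prove an analogue for $k$-uniform hypergraphs: $2$-asummability and the oriented matroid axioms characterize the threshold hypergraphs for $k=2$, and for no $k\geq 3$. We conclude by showing that $2^{(1+o(1))n^2}$ threshold functions have the least possible specification number.
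\end{abstract}
\maketitle

\section{Introduction}

Let $\Cu_n$ be the set of vectors $(1,x)\in\R^{n+1}$ with $x\in\{\pm1\}^n$. The linear dependencies of $\Cu_n$ define the \emph{cube matroid}, and their signs define its \emph{real orientation}. The topes of the real orientation are the threshold functions of $n$ variables. In the same way, let $\Hy_{k,n}$ be the set of indicator vectors of the $k$-subsets of $[n]$. The topes of its real orientation are the threshold $k$-hypergraphs.

A basic problem about thresholdness is to recognize it without reference to weights. The simplest necessary condition is \emph{$2$-asummability}: two true points never have the same sum as two false points. Deza and Onn \cite{DO} ask for which hypergraphs this condition is sufficient. It is sufficient for graphs \cite{CH}, and Partida \cite{Pa} proved that it is sufficient for the bases of a matroid. In general it is not; see \cite{TZ,KR,DO}.

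One may still hope to characterize the threshold functions as a family. Suppose that every tope of an orientation of the cube matroid is $2$-asummable. Must these topes be the threshold functions? This is a form of the \emph{cube conjecture} of Las Vergnas \cite{LRS}, which states that every orientation of the cube matroid is a reorientation of the real one; see da Silva \cite{Si} for the reduction to rectangles. Bokowski, Guedes de Oliveira, Thiemann and Veloso da Costa \cite{BGTV} proved the conjecture for $n\leq7$ in 1996. Gioan and da Silva \cite{GS} gave a short proof in the same range and record the conjecture as open for $n>7$. We show that it fails in every sufficiently large dimension.

\begin{mainthrm}\label{thrm:cube}
The matroid of $\Cu_n$ has $2^{2^{(1+o(1))n^2}}$ reorientation classes. The estimate is unchanged if we count the classes up to isomorphism and require each to contain an orientation whose topes are all $2$-asummable.
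\end{mainthrm}

The upper bound here is just the number of sign functions on the $(n+1)$-subsets of $\Cu_n$. On this scale, therefore, the conjecture fails by as much as it could.

An \emph{oriented cube} is an oriented matroid on $\Cu_n$ which shares with the real orientation its signed rectangles and the signed cocircuits complementary to the hyperplanes $x_i=\pm1$ and $x_i=\pm x_j$. Its underlying matroid is not prescribed. Da Silva conjectured that the real cube is the only oriented cube; see \cite{GS} and \cite[Conjecture 2]{LS}. Lawrence and da Silva \cite{LS} relate this to adjoints of the cross-polytope and show that any other oriented cube is non-realizable. It turns out that even the underlying matroid is far from unique.

\begin{mainthrm}\label{thrm:silva}
There are $2^{2^{(1+o(1))n^2}}$ isomorphism classes of rank $n+1$ matroids which underlie an oriented cube on $\Cu_n$.
\end{mainthrm}

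Both theorems come from one construction. Call a basis of a vector configuration a \emph{mutation} if, after negating some of its vectors, each of the remaining vectors has all coordinates positive or all coordinates negative. The sign of such a basis can be reversed, or set to zero, without violating the oriented matroid axioms. The difficulty is that mutations are very non-degenerate while the cube is very degenerate. For instance, a hyperplane spanned by vertices of a mutation can contain no other vertex of the cube. Our main theorem says that mutations are nevertheless abundant.

\begin{mainthrm}\label{thrm:main}
The configuration $\Cu_n$ has $2^{(1+o(1))n^2}$ mutations.
\end{mainthrm}

A second construction settles the corresponding question in the uniform setting of \cite{KR,DO,Pa}. Call an orientation \emph{$2$-asummable} if all of its topes are.

\begin{mainthrm}\label{thrm:uniform}
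The real orientation is the only $2$-asummable orientation of the matroid of $\Hy_{2,n}$. For each fixed $k\geq3$, the matroid of $\Hy_{k,n}$ has $2^{2^{\Theta(n\log n)}}$ $2$-asummable orientations, even up to isomorphism and reorientation.
\end{mainthrm}

Lastly, we apply Theorem \ref{thrm:main} to a problem from learning theory. The \emph{specification number} of a threshold function is the least number of its values which distinguish it from all other threshold functions. It is always at least $n+1$. Anthony, Brightwell and Shawe-Taylor \cite{ABS} conjectured that equality holds only for nested functions, of which there are $2^{O(n\log n)}$. Counterexamples were found in \cite{LRZZZ}, and further constructions in \cite{LZZZ}; see \cite{An} for the connection with chambers of arrangements. There are $2^{(1+o(1))n^2}$ threshold functions in total \cite{Zu}, and the extremal ones already attain this estimate.

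\begin{mainthrm}\label{thrm:spec}
There are $2^{(1+o(1))n^2}$ threshold functions of $n$ variables with specification number $n+1$.
\end{mainthrm}

Our proofs use several known ideas. Mutations are a standard operation on oriented matroids \cite{RS,BLSWZ}, and altering many distant bases independently is how Knuth \cite{Kn} counted matroids. The weights in Lemma \ref{lem:weights} are a variant of the constructions of H\aa stad \cite{Ha} and Alon and Vu \cite{AV}, and are related to coin weighing \cite{Li}. The dichotomy in Lemma \ref{lem:spread} is modeled on arguments for random matrices \cite{Od,RV}. The cube conjecture is distinct from the simplex conjecture of Las Vergnas, which was recently disproved by Gu and Knauer \cite{GK}. Our results are asymptotic, and we do not determine the first dimension in which the cube conjecture fails.

Section \ref{sec:back} collects background. Section \ref{sec:mut} turns mutations into new oriented matroids, and Section \ref{sec:weights} builds the weight functions that we need. We prove Theorem \ref{thrm:main} in Section \ref{sec:main} and treat hypergraphs in Section \ref{sec:uniform}. The remaining theorems are deduced in Section \ref{sec:cons}.

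\section{Background}\label{sec:back}

Throughout, $V$ denotes either $\Cu_n$ or $\Hy_{k,n}$, and $N$ denotes its rank. Thus $N=n+1$ for the cube and $N=n$ for $\Hy_{k,n}$ with $0<k<n$.

\subsection{Thresholdness and asummability}

\begin{defn}
A function $F:V\to\{+,-\}$ is \emph{threshold} if there is $w\in\R^N$ with $F(x)=\operatorname{sign}(w\cdot x)$ for all $x\in V$. It is \emph{$\ell$-asummable} if there is no identity
\[x_1+\dots+x_\ell=y_1+\dots+y_\ell\]
with $F(x_i)=+$ and $F(y_i)=-$ for all $i$. Repetitions are allowed.
\end{defn}

For $V=\Hy_{k,n}$ we identify $F$ with the hypergraph $F^{-1}(+)$. In this case $\ell$-asummability is called $\ell$-uniform asummability in \cite{Pa}.

\subsection{Oriented matroids}

We refer to \cite{BLSWZ} for the general theory. An oriented matroid of rank $N$ on $V$ is given by a pair $\pm\chi$ of \emph{chirotopes}, which can be recognized as follows.

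\begin{thrm}[{\cite[Theorem 3.6.2]{BLSWZ}}]\label{thrm:GP}
An alternating map $\chi:V^N\to\{0,\pm1\}$ is a chirotope if and only if its support is the set of bases of a matroid and, for all $T\in V^{N-2}$ and $a,b,c,d\in V$, the numbers
\begin{equation}\label{eq:GP}
\chi(T,a,b)\chi(T,c,d),\qquad-\chi(T,a,c)\chi(T,b,d),\qquad\chi(T,a,d)\chi(T,b,c)
\end{equation}
are all zero or include both signs.
\end{thrm}

The real orientation has chirotope $\chi_0=\operatorname{sign}\det$. To \emph{reorient} an element is to negate $\chi$ on all tuples containing it. We use three standard facts about topes \cite[Chapters 3 and 4]{BLSWZ}. A tope never agrees with a signed circuit on the whole of its support. An oriented matroid is determined by its topes. The number of topes depends only on the underlying matroid.

\subsection{Two estimates}

A subspace of dimension $d$ contains at most $2^d$ vectors with entries $\pm1$, since it projects injectively onto some $d$ coordinates \cite{Od}. We also need the Kolmogorov--Rogozin inequality in the following form.

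\begin{thrm}[\cite{Ro}]\label{thrm:KR}
There is an absolute constant $C$ with the following property. Let $\eta,\pi>0$ and let $X$ be a finite sum of independent real random variables. Suppose that at least $K$ of the summands take two values more than $\eta$ apart, each with probability at least $\pi$. Then $X$ lies in any given interval of length $\eta$ with probability at most $C/\sqrt{\pi K}$.
\end{thrm}

\section{Mutations}\label{sec:mut}

\begin{defn}\label{def:mut}
A basis $B\subsetneq V$ is a \emph{mutation} if there are signs $\varepsilon_a$, $a\in B$, such that for every $x\in V\setminus B$ the coefficients in $x=\sum_{a\in B}\lambda_a\varepsilon_aa$ are all positive or all negative. A family $\Bs$ of mutations is \emph{separated} if $|B\setminus B'|\geq3$ for all distinct $B,B'\in\Bs$.
\end{defn}

\begin{lemma}\label{lem:flip}
Let $\Bs$ be a separated family of mutations. Let $\chi:V^N\to\{0,\pm1\}$ be any alternating map which agrees with $\chi_0$ outside $\Bs$. Then:
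\begin{enumerate}[i)]
\item $\chi$ is a chirotope.
\item Every signed circuit of $\chi_0$ of size at most $N$ is a signed circuit of $\chi$. Every signed cocircuit of $\chi_0$ complementary to a dependent hyperplane is a signed cocircuit of $\chi$.
\item Every tope of $\chi$ is $\ell$-asummable for all $\ell\leq N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check basis exchange. Let $B_1,B_2$ be in the support of $\chi$ and let $e\in B_1\setminus B_2$. There is $f\in B_2\setminus B_1$ such that $B=(B_1\setminus e)\cup f$ is a basis of $V$. If $\chi(B)=0$, then $B\in\Bs$ and there is some $f'\in B_2\setminus B$. Now $f'\notin B_1$, and $(B_1\setminus e)\cup f'=(B\setminus f)\cup f'$ is a basis of $V$ because $B$ is a mutation. By separation it is not in $\Bs$, so it is in the support of $\chi$.

Next consider \eqref{eq:GP}. We may assume that all the elements involved are distinct, as otherwise the condition holds for every alternating map. By separation, at most one of the six sets which occur is in $\Bs$. If there is one, we may assume by symmetry that it is $B=T\cup\{a,b\}$. Let $c_a,c_b$ and $d_a,d_b$ be the coefficients of $a,b$ when $c$ and $d$ are expanded in $B$. The last two numbers in \eqref{eq:GP} are the signs of $c_bd_a$ and $-c_ad_b$. Both $c_ac_b$ and $d_ad_b$ have sign $\varepsilon_a\varepsilon_b$, so these two numbers are nonzero and opposite. Theorem \ref{thrm:GP} now gives i).

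Let $Y$ be a circuit of $V$ of size at most $N$. Pick $c\in Y$ and extend $Y\setminus c$ to a basis $B$. The fundamental signed circuit of $c$ is determined by the values of the chirotope on $B$ and on the sets $(B\setminus a)\cup c$. Those of these sets which are bases have $Y$ as a fundamental circuit. None of them is a mutation, since the fundamental circuits of a mutation have size $N+1$. Similarly, let $I$ be a basis of a dependent hyperplane. The complementary cocircuit is $x\mapsto\chi_0(I,x)$, and no set $I\cup x$ is a mutation because $I$ spans a further element of $V$. This proves ii).

If $F$ is not $\ell$-asummable, it agrees in sign with a linear dependence supported on at most $2\ell$ vectors. It then agrees with a signed circuit of $\chi_0$ of size at most $2\ell$. Thus iii) follows from ii).
\end{proof}

\section{Nearly parallel weight functions}\label{sec:weights}

If $B$ is a mutation, then the $N$ vectors of its signed dual basis induce the same signs on $V\setminus B$. We begin with an easier task, which is to find a basis of \emph{bounded integer} vectors whose dual vectors are nearly parallel. In later sections we write these integer vectors as linear combinations of elements of $V$.

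\begin{lemma}\label{lem:dual}
Let $f_0,\dots,f_{m-1}$ be a basis of $\R^m$, where $m\geq3$. Put $f_m=0$ and let $\Lambda$ be a positive integer. Then
\[r_0=f_0-\Lambda f_1,\qquad r_1=f_1-f_2-r_0,\qquad r_j=f_j-f_{j+1}\quad(2\leq j<m)\]
is a basis. Its dual basis $v_0,\dots,v_{m-1}$ satisfies $f_0\cdot v_j\geq\Lambda$ and $f_i\cdot v_j\in\{0,1\}$ for all $j$ and all $i\geq1$.
\end{lemma}

\begin{proof}
We have $f_i=\sum_{j\geq i}r_j$ for $i\geq2$, while $f_1=\sum_{j\geq0}r_j$ and $f_0=r_0+\Lambda f_1$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $m\geq4$ be a power of two. There are a basis $r_0,\dots,r_{m-1}$ of $\R^m$, with dual basis $v_0,\dots,v_{m-1}$, and a vector $w\in\R^m$ such that:
\begin{enumerate}[i)]
\item The entries of each $r_j$ are integers of absolute value at most $33$.
\item For every nonzero $g\in\{0,\pm1\}^m$, the numbers $g\cdot v_j$ all have the same sign and absolute value at least $2$.
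\item For every $j$ there is $\kappa_j\geq1$ with $\|v_j-\kappa_jw\|_\infty\leq2$.
\item There are $h=\lfloor m/48\rfloor$ coordinates $l_1,\dots,l_h$ with $w_{l_1}\geq m^6$ and $w_{l_{a+1}}\geq m^6w_{l_a}$ for $a<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=2s$ and $s=2^d$. Identify the integers $0,\dots,s-1$ with the subsets of $[d]$ by binary expansion. Thus $|\alpha|$ is the size of the set $\alpha$, the symbol $\alpha-1$ is the preceding integer, and $\beta\subsetneq\alpha$ implies $\beta<\alpha$. For $v=(y,y')\in\R^s\times\R^s$, put
\[z_\alpha=z_\alpha(v)=\sum_\gamma(-1)^{|\alpha\cap\gamma|}y_\gamma.\]
Define $f_0,\dots,f_{m-1}$ by $f_0\cdot v=z_0$, by $f_{s+\alpha}\cdot v=y'_\alpha-2z_\alpha$ for $0\leq\alpha<s$, and by
\begin{equation}\label{eq:rec}
f_\alpha\cdot v=\sum_{\gamma\cap\alpha=\emptyset}y_\gamma-7z_{\alpha-1}=2^{-|\alpha|}\sum_{\beta\subseteq\alpha}z_\beta-7z_{\alpha-1}\qquad(1\leq\alpha<s).
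\end{equation}
These forms are triangular in the coordinates $(z,y')$, so they are a basis. Their entries are integers of absolute value at most $8$, and those of $f_0$ are $0$ or $1$. Applying Lemma \ref{lem:dual} with $\Lambda=2$ gives vectors $r_j$ which satisfy i). Define $w$ by $f_0\cdot w=1$ and $f_i\cdot w=0$ for $i\geq1$. If $v$ is $w$ or any $v_j$, then \eqref{eq:rec} gives by induction
\begin{equation}\label{eq:growth}
z_\alpha\geq6\cdot2^{|\alpha|}z_{\alpha-1}>0\qquad(1\leq\alpha<s).
\end{equation}

For ii), write $g=(b,b')$ and expand $b_\gamma=\sum_\beta\hat b_\beta(-1)^{|\beta\cap\gamma|}$, so that $|\hat b_\beta|\leq1$. For $v=v_j$ we have $z_0\geq2$, $2z_\beta\leq y'_\beta\leq3z_\beta$ and
\[g\cdot v=\sum_\beta\bigl(\hat b_\beta z_\beta+b'_\beta y'_\beta\bigr).\]
Let $\alpha$ be the largest index with $(\hat b_\alpha,b'_\alpha)\neq(0,0)$. If $b'_\alpha\neq0$, then the term indexed by $\alpha$ has the sign of $b'_\alpha$ and absolute value at least $z_\alpha$. Otherwise it has the sign of $\hat b_\alpha$ and absolute value at least $2^{-|\alpha|}z_\alpha$, because
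\[2^{|\alpha|}\hat b_\alpha=2^{|\alpha|}\sum_{\beta\supseteq\alpha}\hat b_\beta=\sum_{\gamma\subseteq\alpha}(-1)^{|\gamma|}b_\gamma\]
is an integer. In both cases the sign does not depend on $j$. If $\alpha=0$ we are done. If $\alpha\geq1$, then by \eqref{eq:growth} this term has absolute value at least $6z_{\alpha-1}$, while the other terms contribute at most $4\sum_{\beta<\alpha}z_\beta<5z_{\alpha-1}$. This proves ii).

For iii), put $\kappa_j=z_{s-1}(v_j)/z_{s-1}(w)$ and $\Delta_\alpha=z_\alpha(v_j-\kappa_jw)$. Then $\Delta_{s-1}=0$, and \eqref{eq:rec} gives $7|\Delta_{\alpha-1}|\leq\max_\beta|\Delta_\beta|+1$ for $1\leq\alpha<s$. Hence $|\Delta_\beta|\leq1/6$ for all $\beta$. In particular, $\kappa_j=z_0(v_j)-\Delta_0\geq1$. The $y$-coordinates of $v_j-\kappa_jw$ are signed averages of the $\Delta_\beta$, and its $y'$-coordinates are at most $1+1/3$ in absolute value.

Finally, the $y'$-coordinates of $w$ are the increasing numbers $2z_\alpha(w)$. At least $s/2$ indices have $|\alpha|\geq d/2$, and at each of them \eqref{eq:growth} gives growth by a factor of at least $\sqrt m$. Taking every twelfth such index proves iv).
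\end{proof}

\begin{example}
For $m=8$, the numbers $z_\alpha(w)$ are $1,13,181,4873$. As $m$ grows, the ratios of consecutive terms become unbounded even though the equations defining $w$ keep bounded coefficients. This is what makes iv) possible.
\end{example}

\section{Proof of the main theorem}\label{sec:main}

We construct $N\times N$ matrices $A=(P\mid Z)$ with entries $\pm1$ whose rows, up to sign, form a mutation of $\Cu_n$. The rows are grouped into blocks, and a weighted sum of the rows in block $j$ will be $(0,2r_j)$. The matrix $P$ is nearly arbitrary and accounts for the number of mutations. The matrix $Z$ is chosen at random once $P$ is fixed.

Fix an integer $t\geq100$. With $C$ as in Theorem \ref{thrm:KR}, fix an integer $K$ such that
\begin{equation}\label{eq:rho}
\rho:=C2^t/\sqrt K\leq4^{-100t}.
\end{equation}
Throughout this section, $N=n+1$ is sufficiently large in terms of $t$ and $K$. Let $m$ be the power of two with $N/(2t)<m\leq N/t$, and take $r_j,v_j,w,h$ from Lemma \ref{lem:weights}. Then $m^6\geq N^5$ and $h\geq N/(100t)$.

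Partition $[N]$ into \emph{blocks} $T_0,\dots,T_{m-1}$ of sizes between $t$ and $2t$. Give one element $i$ of each odd-sized block the weight $u_i=2$, and give all other elements the weight $u_i=1$. Each block then has even total weight. For an integer $b$ with $|b|\leq33$, let
\[\Omega_j(b)=\Bigl\{\xi\in\{\pm1\}^{T_j}:\sum_{i\in T_j}u_i\xi_i=2b\Bigr\}.\]
Since $t\geq100$, any choice of signs on at most four coordinates extends to an element of $\Omega_j(b)$. Put
\[\Omega=\prod_j\Omega_j(0)\qquad\text{and}\qquad W=\Bigl\{\mu\in\R^N:\sum_{i\in T_j}u_i\mu_i=0\text{ for all }j\Bigr\}.\]
We write $\mu^j$ for the restriction of $\mu\in\R^N$ to $T_j$.

\begin{lemma}\label{lem:blocks}
The following statements hold.
\begin{enumerate}[i)]
\item There is $\delta>0$, depending only on $t$, such that for all $\mu\in W$ and all $j,b$, the function $\xi\mapsto\mu^j\cdot\xi$ takes two values on $\Omega_j(b)$ which differ by at least $\delta\|\mu^j\|_1$. In particular, $\Omega$ spans $W$.
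\item Let $J$ be a nonempty set of blocks. A linear form which takes only the values $\pm1$ on $\prod_{j\in J}\Omega_j(0)$ agrees there with a coordinate function or its negative.
\item $\log_2|\Omega|\geq(1-\epsilon_t)N$, where $\epsilon_t=\log_2(4t)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a linear form is constant on $\Omega_j(b)$. Exchanging opposite signs on two coordinates of weight one shows that its coefficients on all such coordinates are equal. After subtracting a multiple of $u^j$, only the coordinate of weight two can remain, and that coordinate takes both signs. Hence the form is a multiple of $u^j$. Since $\mu^j$ is orthogonal to $u^j$ and there are finitely many types of block, i) follows by compactness.

In ii), the form is a sum of functions of the separate blocks. Two non-constant summands would produce at least three values, and a constant summand is zero because $\Omega_j(0)=-\Omega_j(0)$. So we may assume that there is one block. Exchanging two signs shows that the coefficients on coordinates of weight one differ pairwise by $0$ or $\pm1$. They therefore take at most two values. If two values each occurred twice, two simultaneous exchanges would change the form by $4$. After subtracting a multiple of $u^j$, the form is thus $a\xi_i+a'\xi_{i'}$ for some $i\neq i'$. Now $|a+a'|=|a-a'|=1$, which gives ii).

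A block of size $\tau$ has $|\Omega_j(0)|=\binom{\tau}{\tau/2}$ if $\tau$ is even and $|\Omega_j(0)|=2\binom{\tau-1}{(\tau-3)/2}$ if $\tau$ is odd. Both are at least $2^\tau/(2\tau)\geq 2^\tau/(4t)$, and iii) follows.
\end{proof}

\begin{defn}
A \emph{core} is an $N\times(N-m)$ matrix $P$ such that:
\begin{itemize}
\item The columns of $P$ lie in $\Omega$ and form a basis of $W$.
\item For every set $J$ of at most $K$ blocks, every element of $\prod_{j\in J}\Omega_j(0)$ is the restriction of some column of $P$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:count}
There are at least $2^{((1-\epsilon_t)^2-o(1))N^2}$ cores.
\end{lemma}

\begin{proof}
Choose $a=\lceil\sqrt N\rceil$ columns independently and uniformly from $\Omega$. They fail the second condition with probability at most $(4^tN)^K(1-4^{-tK})^a=o(1)$, and they are dependent with probability at most $a2^a/|\Omega|=o(1)$. Fix a choice for which neither happens.

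Let $\omega=\lfloor\log_2|\Omega|\rfloor$. As long as we have fewer than $\omega$ columns, their span contains at most half of $\Omega$. So we can extend to $\omega$ independent columns in at least $2^{(\omega-1)(\omega-a)}$ ways. Each extension can be completed to a core because $\Omega$ spans $W$.
\end{proof}

Fix a core $P$. For every $p\in\{\pm1\}^{N-m}$ there is a unique $\mu\in W$ with $P^{\top}\mu=p$. The next lemma says that $\mu$ is spread over many blocks unless $\pm p$ is a row of $P$.

\begin{lemma}\label{lem:spread}
Suppose that neither $p$ nor $-p$ is a row of $P$, and put $M=\|\mu\|_1$. Then $M\geq1$, and more than $K$ blocks satisfy $\|\mu^j\|_1\geq M/N^2$.
\end{lemma}

\begin{proof}
Every column $\xi$ of $P$ has $\mu\cdot\xi=\pm1$, so $M\geq1$. Let $J$ be the set of blocks in question and suppose that $|J|\leq K$. Let $\mu'$ agree with $\mu$ on these blocks and vanish elsewhere. Then $\|\mu-\mu'\|_1\leq M/N$. By the definition of a core, every value of the linear form $\mu'$ on $\Omega_J=\prod_{j\in J}\Omega_j(0)$ is within $M/N$ of $1$ or $-1$. Lemma \ref{lem:blocks} i) gives
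\[\delta M/2\leq\delta\|\mu'\|_1\leq2+2M/N,\]
so $M\leq8/\delta$.

It follows that the function $\varphi(\xi)=\operatorname{sign}(\mu'\cdot\xi)$ on $\Omega_J$ takes the values $\pm1$ and is uniformly within $8/(\delta N)$ of a linear form. Up to relabeling, there are only finitely many sets $\Omega_J$ and functions $\Omega_J\to\{\pm1\}$, and this list does not depend on $N$. Each function on the list is either the restriction of a linear form or at positive distance from the subspace of such restrictions. As $N$ is large, $\varphi$ is the restriction of a linear form. By Lemma \ref{lem:blocks} ii), there are an index $i$ and a sign $\sigma$ with $\varphi(\xi)=\sigma\xi_i$. Hence $\mu\cdot\xi=\sigma\xi_i$ for every column $\xi$. This says that $\sigma p$ is the $i$th row of $P$, a contradiction.
\end{proof}

\begin{prop}\label{prop:complete}
For every core $P$ there is an $N\times m$ matrix $Z$ with entries $\pm1$ such that the rows of $A=(P\mid Z)$, up to sign, form a mutation of $\Cu_n$.
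\end{prop}

\begin{proof}
For all $j$ and $l$, choose the restriction of column $l$ of $Z$ to $T_j$ uniformly from $\Omega_j(r_{jl})$, where $r_{jl}$ is the $l$th entry of $r_j$. Make all of these choices independently. The rows $a_1,\dots,a_N$ of $A$ then satisfy $\sum_{i\in T_j}u_ia_i=(0,2r_j)$. Consequently,
\begin{equation}\label{eq:expand}
(0,2g)=\sum_j(g\cdot v_j)\sum_{i\in T_j}u_ia_i\qquad\text{for all }g\in\R^m.
\end{equation}
Since $P$ has rank $N-m$, this shows that the rows of $A$ are a basis. Call $x=(p,q)\in\{\pm1\}^{N-m}\times\{\pm1\}^m$ \emph{good} if $\pm x$ is a row of $A$ or the coordinates of $x$ in this basis are all positive or all negative. We show that with positive probability every $x$ is good.

First suppose that $\pm p$ is a row of $P$. After possibly negating $x$, we have $x=a_i+(0,2g)$ for some $i$ and some $g\in\{0,\pm1\}^m$. If $g\neq0$, then by Lemma \ref{lem:weights} ii) the coefficients in \eqref{eq:expand} have a common sign and absolute value at least $2$. Adding $a_i$ does not change these signs. So $x$ is good for every choice of $Z$.

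Now suppose that $\pm p$ is not a row of $P$, and take $\mu$ and $M$ from Lemma \ref{lem:spread}. They do not depend on $Z$. We have
\[x=\sum_i\mu_ia_i+(0,2g),\qquad\text{where }g=\tfrac12(q-Z^{\top}\mu)\text{ and }\|g\|_\infty\leq M.\]
The coordinate of $x$ at $i\in T_j$ is $\mu_i+u_i(g\cdot v_j)$. By Lemma \ref{lem:weights} iii), $|g\cdot v_j-\kappa_j\,g\cdot w|\leq2mM$. Since $\kappa_j\geq1$ and $2m+1\leq N$, the vector $x$ is good whenever $|g\cdot w|>NM$. Let $X_l$ be the $l$th entry of $Z^{\top}\mu$. It remains to bound the probability that
\begin{equation}\label{eq:bad}
\Bigl|q\cdot w-\sum_lw_lX_l\Bigr|\leq2NM.
\end{equation}

The variables $X_l$ are independent and satisfy $|X_l|\leq M$. Each is a sum of independent contributions from the blocks. By Lemmas \ref{lem:spread} and \ref{lem:blocks} i), at least $K$ of these contributions take two values at least $\delta M/N^2>M/N^3$ apart, each with probability at least $4^{-t}$. By Theorem \ref{thrm:KR}, $X_l$ lies in any given interval of length $M/N^3$ with probability at most $\rho$.

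Let $l_1,\dots,l_h$ be as in Lemma \ref{lem:weights} iv). Reveal all the other $X_l$ first, and then reveal $X_{l_h},\dots,X_{l_1}$ in this order. If \eqref{eq:bad} holds, then $w_{l_a}X_{l_a}$ is within
\[2NM+M\sum_{a'<a}w_{l_{a'}}\leq3MN^{-4}w_{l_a}\]
of a number determined by the variables revealed before it. So at each of the $h$ steps, the new variable must fall in a prescribed interval of length at most $M/N^3$. By \eqref{eq:rho}, the probability of \eqref{eq:bad} is at most $\rho^h\leq4^{-N}$. A union bound over the $2^N$ vectors $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
A mutation arises from at most $2^NN!$ matrices $A$. By Lemma \ref{lem:count} and Proposition \ref{prop:complete}, there are at least $2^{((1-\epsilon_t)^2-o(1))n^2}$ mutations for each fixed $t$. Since $\epsilon_t\to0$ as $t\to\infty$, this gives the lower bound. For the upper bound, $\Cu_n$ has at most $2^{n(n+1)}$ bases.
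\end{proof}

\section{Mutations for hypergraphs}\label{sec:uniform}

The vectors of $\Hy_{k,n}$ are too sparse for the preceding argument. We instead write each $\pm r_j$ as the alternating sum of the edges of a long path.

\begin{prop}\label{prop:uniform}
Fix $k\geq3$. For all sufficiently large $n$, the configuration $\Hy_{k,n}$ has at least $\lfloor n/2\rfloor!$ mutations.
\end{prop}

\subsection{The weights}

Let $Q=15k^2$ and let $m\geq6$. In $\R^m$, with standard basis $e_0,\dots,e_{m-1}$, put
\[z_i=e_i-e_{m-1}\quad(i\leq m-2),\qquad z_{m-1}=ke_{m-1},\qquad f_0=z_0,\qquad f_i=z_i-Qz_{i-1}\quad(1\leq i<m).\]
Take $r_0,\dots,r_{m-1}$ from Lemma \ref{lem:dual} with $\Lambda=2k+1$. If $n$ is odd, also subtract $f_{m-1}$ from $r_{m-3}$. In the proof of that lemma, this adds one copy of $r_{m-1}$ to the expansions of $f_1,\dots,f_{m-3}$. For either parity, the dual basis therefore satisfies $f_0\cdot v_j\geq2k+1$ and $f_i\cdot v_j\in\{0,1,2\}$ for $i\geq1$. With $\kappa_j=Q^{1-m}z_{m-1}\cdot v_j\geq1$, it follows that
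\begin{equation}\label{eq:geom}
z_0\cdot v_j\geq2k+1,\qquad z_i\cdot v_j\geq Q\,z_{i-1}\cdot v_j,\qquad|z_i\cdot v_j-\kappa_jQ^i|\leq\frac2{Q-1}\leq1.
\end{equation}

Each $r_j$ has coordinate sum $0$ or $\pm k$. The number with nonzero sum is two if $n$ is even and three if $n$ is odd. Choose signs $\sigma_j$ so that $\sigma_jr_j$ has sum $0$ or $k$. Fix an integer $R\geq10$, depending only on $k$, with $\|r_j\|_1+2k\leq R$ for all $j$.

A vector $c\in\Z^m$ with coordinate sum divisible by $k$ can be written as $c=\sum_i\hat c_iz_i$. Its \emph{digits} are the integers $\hat c_i=c_i$ for $i\leq m-2$ and $\hat c_{m-1}=\frac1k\sum_ic_i$. Call $c$ \emph{decisive} if the numbers $c\cdot v_j$ all have the same sign and absolute value greater than $k$.

\begin{lemma}\label{lem:decisive}
The vector $c$ is decisive in each of the following cases.
\begin{enumerate}[i)]
\item $c\neq0$ and $|\hat c_i|\leq Q/3$ for all $i$.
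\item For some $i$ we have $1\leq|\hat c_i|\leq Q/3$, $\;\bigl|\sum_{l<i}\hat c_lQ^l\bigr|\leq Q^i/2$ and $k+\|\hat c\|_1<Q^i/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case i), let $\hat c_i$ be the last nonzero digit. By \eqref{eq:geom}, the earlier digits contribute at most $\frac12z_i\cdot v_j$ to $c\cdot v_j$ in absolute value. So $c\cdot v_j$ has the sign of $\hat c_i$ and absolute value at least $(2k+1)/2$.

In case ii), the integer $G=\sum_l\hat c_lQ^l$ is congruent modulo $Q^{i+1}$ to a number whose absolute value lies between $Q^i/2$ and $Q^{i+1}/2$. Hence $|G|\geq Q^i/2$. By \eqref{eq:geom} we have $|c\cdot v_j-\kappa_jG|\leq\|\hat c\|_1$, and the claim follows.
\end{proof}

\subsection{The hypergraph}

Put $g=12k(R+2)$. Let $K$ be sufficiently large in terms of $k$, and put $L=10gK$ and $D=10L$. For large $n$, let $m=\lfloor n/(gL)\rfloor-1$. Choose lengths $\ell_j\in\{gL,gL+1,gL+2\}$, $0\leq j<m$, which sum to $n$ and such that $\ell_j$ is odd exactly when $r_j$ has nonzero coordinate sum. The parities were arranged to make this possible.

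Our hypergraph has $m$ vertices $0,\dots,m-1$, called \emph{hubs}, and $n-m$ further vertices, called \emph{joints}. Its $n$ edges form $m$ paths. Path $j$ has edges $S_1,\dots,S_{\ell_j}$ and its own $\ell_j-1$ joints, the $i$th of which lies in $S_i$ and $S_{i+1}$ only. Each of its two \emph{end edges} also contains $k-1$ hubs. Each other edge $S_i$ has $k-2$ \emph{slots}, of sign $(-1)^{i-1}$, which we will fill with hubs. Divide the path into $g$ consecutive \emph{segments} of $L$ edges, with the last one taking the excess.

Split the hubs as evenly as possible into \emph{markers} and \emph{fillers}, with $m-1$ a marker. We place the hubs in three steps.

\begin{enumerate}[1.]
\item Give the $2m$ end edges distinct $(k-1)$-sets of markers. There are enough such sets because $k\geq3$.

\item Let $r'_j$ be $\sigma_jr_j$ minus the contribution of the hubs of the two end edges to $\sum_i(-1)^{i-1}\mathbf 1_{S_i}$. Then $\|r'_j\|_1\leq R$. Put each hub $a$ into $|r'_j(a)|$ slots of path $j$ having the sign of $r'_j(a)$. For this, use at most one slot in each of the segments numbered $12k,24k,\dots,12kR$, and no other slots. Call these slots \emph{special}.

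\item Comparing coordinate sums shows that each path has equally many empty slots of each sign. Match them in pairs of opposite sign, so that partners lie in segments whose numbers differ by at least $12$, and so that any two such segments are joined by at least $K$ pairs. Put a filler into both slots of each pair. In path $j$, use distinct fillers for distinct pairs and avoid the support of $r'_j$. Choose them so that any two paths have at most one paired filler in common.
\end{enumerate}

To see that Step 3 is possible, first reserve the $K$ required pairs between each two such segments. Every segment still has between $(k-2)L/3$ and $(k-2)L$ empty slots of each sign. Each empty slot is forbidden partners in at most $23$ of the $g>400$ segments. It may therefore be matched to more than half of the empty slots of the opposite sign, and Hall's theorem completes the matching. Next choose the fillers at random, one path at a time. The number of pairs in a path is bounded independently of $n$, so the probability of sharing two fillers with some earlier path is $O(1/m)$.

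All edges are $k$-sets, and the construction has the following properties. Distances are measured in edges along a path.

\begin{enumerate}[(P1)]
\item Along path $j$ we have $\sum_i(-1)^{i-1}\mathbf 1_{S_i}=\sigma_jr_j$.
\item The special slots of a path are at distance more than $kD$ from each other and from the end edges. Partners are at distance more than $D$.
\item Any two disjoint intervals of at least $D$ edges in a path are joined by at least $K$ pairs.
\end{enumerate}
For (P3), note that each interval contains at least eight whole segments.

By (P1), the edges span the unit vectors of all hubs. Walking along the paths, we see that they also span those of all joints. Thus the $n$ edges form a basis. We give the $i$th edge of path $j$ the sign $\sigma_j(-1)^{i-1}$, and we will show that these signs satisfy Definition \ref{def:mut}.

\subsection{The coordinates of a $k$-set}

Let $X$ be a $k$-set. The joints in $X$ cut each path into at most $k+1$ intervals, which we call \emph{pieces}. A piece is \emph{long} if it has at least $D$ edges. Every path has a long piece.

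Choose integers $\mu_S$, one for each edge, so that $\sum_S\mu_S\mathbf 1_S$ agrees with $\mathbf 1_X$ on all joints. On a given path, write $\mu_{S_i}=(-1)^{i-1}\gamma_i$. The condition determines $\gamma$ up to an additive constant: it is constant on each piece and changes by $\pm1$ between consecutive pieces. We normalize $\gamma$ to vanish on one long piece of each path. Then $|\gamma|\leq k$, and $\gamma=0$ except on the at most $k$ paths with a joint in $X$. These paths have at most $2k$ pieces in total.

The vector
\[c=\mathbf 1_X-\sum_S\mu_S\mathbf 1_S\]
is supported on the hubs and has coordinate sum divisible by $k$. By (P1), the coordinate of $\mathbf 1_X$ at the $i$th signed edge of path $j$ is
\begin{equation}\label{eq:coord}
c\cdot v_j+\sigma_j\gamma_i.
\end{equation}

\begin{lemma}\label{lem:closed}
If $\gamma$ vanishes on every long piece and $c=0$, then $X$ is an edge.
\end{lemma}

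\begin{proof}
Split the support of $\mu$ into maximal intervals, which we call \emph{runs}. A run has fewer than $kD$ edges, so it contains at most one end edge. For a run $I$, let $e(I)$ be the coefficient $\mu_S$ of its end edge, or $0$ if it has none. Let $b(I)$ be the number of joints of $X$ on the edges of $I$. A joint between a run and an edge with coefficient zero lies in $X$, so $b(I)\geq1$. Also $|e(I)|\leq b(I)$, because $\gamma$ changes only at joints of $X$. Counting joints gives
\[2\sum_{S\in I}\mu_S=b(I)+e(I)\geq0.\]
Since $c=0$, we have $\sum_S\mu_S=1$. So one run $I_0$ has $b(I_0)+e(I_0)=2$, and every other run has $e(I)=-b(I)<0$.

Suppose that some end edge has a negative coefficient. Each of its $k-1$ markers must also lie in an edge with a positive coefficient. Markers occur only in end edges and special slots. By (P2), a run contains at most one of these, so the required occurrences can come only from a single end edge or a single special slot in $I_0$. But a different end edge has a different set of $k-1$ markers, and a special slot holds only one marker. As $k-1\geq2$, this is a contradiction.

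Hence $I_0$ is the only run, and $(b(I_0),e(I_0))$ is $(2,0)$ or $(1,1)$. In either case $I_0$ is a single piece with fewer than $D$ edges, and its coefficients alternate between $1$ and $-1$. An edge with coefficient $-1$ would not be an end edge. By (P2), a hub in one of its slots would occur in no other edge of $I_0$, and so would have coefficient $-1$ in $\mathbf 1_X$. Therefore $I_0$ is a single edge, which equals $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Let $X$ be a $k$-set which is not an edge. By \eqref{eq:coord}, its coordinates have a common sign if $c$ is decisive. Write $c=c'+c''$, where $c''$ is the contribution of the special slots. Outside the special slots, a hub occurs at most twice in each path, so $\|c'\|_\infty\leq1+2k^2\leq3k^2$. The coefficients $\mu_S$ alternate in sign along each piece, so also $|\hat c_{m-1}|=|1-\sum_S\mu_S|\leq3k^2$. Finally, $c''$ has at most $kR$ nonzero entries, and $\|c''\|_1\leq k^2R$.

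First suppose that $\gamma$ vanishes on every long piece. Each other piece contains at most one special slot, so $\|c''\|_\infty\leq2k^2$. All digits of $c$ are thus at most $5k^2=Q/3$ in absolute value. By Lemma \ref{lem:closed} we have $c\neq0$, and Lemma \ref{lem:decisive} i) applies.

Otherwise, some path has two long pieces on which $\gamma$ takes different values. By (P3), they are joined by $K$ pairs, which carry $K$ distinct fillers. Fix an integer $d$, depending only on $k$, with $Q^d\geq4k^2R$. Discard the fillers which lie in $X$, those which are paired in another path with a joint in $X$, and those which lie in $[l,l+d]$ for some $l$ with $c''_l\neq0$. This discards at most $2k+(d+1)kR\leq K/2$ of them. The largest remaining filler $i$ satisfies $K/2-1\leq i\leq m-2$ and $1\leq|\hat c_i|\leq k$. Moreover,
\[\Bigl|\sum_{l<i}\hat c_lQ^l\Bigr|\leq\frac{3k^2}{Q-1}Q^i+k^2R\,Q^{i-d}\leq\frac{Q^i}2.\]
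Each path has at most $10g^2K+2$ edges, so $\|\hat c\|_1=O(K)$ with a constant depending only on $k$. Since $K$ is large, $k+\|\hat c\|_1<Q^i/2$, and Lemma \ref{lem:decisive} ii) applies.

We have shown that the edges form a mutation. Permuting the joints gives further mutations. A permutation of the joints which preserves the edge set fixes each end edge, since that edge is identified by its markers. It then fixes the joints of each path one after another. We therefore obtain $(n-m)!\geq\lfloor n/2\rfloor!$ distinct mutations.
\end{proof}

\section{Consequences}\label{sec:cons}

The first three deductions share a counting argument.

\begin{lemma}\label{lem:many}
Suppose that $V$ has $\nu$ mutations, and put
\[\Gamma=\frac{2^{\nu/|V|^4}}{2^{|V|+1}|V|!}.\]
Lemma \ref{lem:flip} produces at least $\Gamma$ orientations of the matroid of $V$ which are distinct up to isomorphism and reorientation. It also produces at least $\Gamma$ oriented matroids with pairwise non-isomorphic underlying matroids.
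\end{lemma}

\begin{proof}
For each basis $B$, at most $|V|^4$ bases $B'$ have $|B\setminus B'|\leq2$. A greedy choice thus gives a separated family $\Bs$ of at least $\nu/|V|^4$ mutations. Negating $\chi_0$ on an arbitrary subfamily gives $2^{|\Bs|}$ chirotopes with the same matroid as $\chi_0$. Setting $\chi_0$ to zero on an arbitrary subfamily gives $2^{|\Bs|}$ chirotopes with distinct matroids. A class under relabeling, reorientation and global negation has at most $2^{|V|+1}|V|!$ members.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thrm:cube} and \ref{thrm:silva}]
For $V=\Cu_n$, Theorem \ref{thrm:main} gives $\Gamma=2^{2^{(1+o(1))n^2}}$. For $n\geq3$, rectangles are circuits of size at most $N$, and the hyperplanes $x_i=\pm1$ and $x_i=\pm x_j$ are dependent. By Lemma \ref{lem:flip}, all the oriented matroids in Lemma \ref{lem:many} are therefore oriented cubes with $2$-asummable topes. This proves the lower bounds. The upper bounds hold because there are at most $3^{2^{n(n+1)}}$ maps $V^N\to\{0,\pm1\}$.
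\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:uniform}]
Every $2$-asummable graph is threshold \cite{CH}. So the topes of a $2$-asummable orientation of the matroid of $\Hy_{2,n}$ are among the topes of the real orientation. The two orientations have equally many topes, and hence they coincide.

For $k\geq3$ we have $|V|\leq n^k$. Proposition \ref{prop:uniform}, Lemma \ref{lem:many} and Lemma \ref{lem:flip} iii) give the lower bound. There are at most $3^{n^{kn}}$ maps $V^n\to\{0,\pm1\}$, which gives the upper bound.
\end{proof}

The same comparison of topes shows that every orientation other than the real one has a tope which is not threshold. For the orientations constructed here, this cannot be detected on any $N$ elements of $V$, by Lemma \ref{lem:flip} ii).

\begin{proof}[Proof of Theorem \ref{thrm:spec}]
Let $B$ be a mutation of $\Cu_n$, with signs $\varepsilon_a$. By Definition \ref{def:mut}, all weight vectors in the open simplicial cone
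\[\{w\in\R^{n+1}:w\cdot\varepsilon_aa>0\text{ for all }a\in B\}\]
define the same threshold function $F$. Any threshold function which agrees with $F$ on $B$ has its weight vectors in this cone, and so equals $F$. Thus $F$ is specified by $n+1$ values, which is the minimum possible \cite{ABS}. The cone is the set of all weight vectors of $F$, and its facets determine $B$. Distinct mutations therefore give distinct functions, and Theorem \ref{thrm:main} gives the lower bound. The upper bound is the total number of threshold functions \cite{Zu}.
\end{proof}

\end{document}
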